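\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\eps}{\varepsilon}

\title{Counting zeros of Dedekind zeta-functions:\\ the optimal error term for almost all fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Amberger bounded the error in the zero-counting formula for a Dedekind zeta function by $0.194(\log d_K+n_K\log T)+O(n_K)$. In fixed degree the extended Riemann hypothesis, of which proofs have recently appeared, saves a factor $\log\log(d_KT)$. In this article, I use it to find the true dependence on the discriminant for almost all $S_n$-fields, ordered by the height of a defining polynomial or, if $n\le5$, by discriminant. The error is at most $0.194\log T+0.717\log\log d_K$ for all $T\ge1$ simultaneously, and $0.717$ cannot be replaced by $0.716$. More generally, the optimal coefficient of $\log\log d_K$ is determined for every positive coefficient of $\log T$. Exceptional fields exist, and their number is estimated.
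\end{abstract}

\section{Introduction}

Let $K$ be a number field with $r_1$ real and $r_2$ complex places, degree $n_K$ and absolute discriminant $d_K$. For $\re(s)>1$ we write
\[
\zeta_K(s)=\prod_{\mathfrak p}\left(1-N\mathfrak p^{-s}\right)^{-1},\qquad
-\frac{\zeta_K'}{\zeta_K}(s)=\sum_{m\ge1}\frac{\Lambda_K(m)}{m^s},
\]
so that $0\le\Lambda_K\le n_K\Lambda$, where $\Lambda$ is von Mangoldt's function. With
\[
\gamma_K(s)=\left(\pi^{-s/2}\Gamma(s/2)\right)^{r_1}\left(2(2\pi)^{-s}\Gamma(s)\right)^{r_2},
\]
the function $s(s-1)d_K^{s/2}\gamma_K(s)\zeta_K(s)$ is entire and invariant under $s\mapsto1-s$. Let $N_K(T)$ count its zeros $\beta+i\omega$ with $|\omega|\le T$, with multiplicity, and with weight $\frac12$ when $|\omega|=T$. Our subject is the size of
\[
E_K(T):=N_K(T)-\frac T\pi\log\left(d_K\left(\frac T{2\pi e}\right)^{n_K}\right).
\]
A series of papers has established inequalities
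\begin{equation}\label{eq:old}
|E_K(T)|\le C_1(\log d_K+n_K\log T)+C_2n_K+C_3\qquad(T\ge1),
\end{equation}
with the constants listed in Table \ref{tab:old}.

\begin{table}[h!]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
&$C_1$&$C_2$&$C_3$\\
\hline
Kadiri--Ng \cite{KN} (2012)&0.506&16.950&7.663\\
Trudgian \cite{Tr} (2015)&0.316&5.872&3.655\\
Hasanalizade--Shen--Wong \cite{HSW} (2022)&0.22737&23.02528&4.51954\\
Amberger \cite{Am} (2025)&0.194&7.806&1.808\\
Bellotti--Wong \cite{BW} (2026)&0.1892&9.484&2.007\\
\hline
\end{tabular}
\caption{Constants in \eqref{eq:old}, as recorded in \cite{Am,BW}}\label{tab:old}
\end{table}

The problem changed in 2026, when proofs of the extended Riemann hypothesis appeared. The result is due to OpenAI. We quote it from Liu \cite[Theorem 1.1]{Liu}, who gives further proofs and references.
\begin{quote}
\textbf{(ERH)} For every number field $K$, all zeros of $\zeta_K$ with $0<\re(s)<1$ satisfy $\re(s)=\frac12$.
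\end{quote}
We use (ERH) throughout. Its proofs are recent preprints, and a reader who prefers not to rely on them may read our results as conditional on it. By the work of Carneiro, Chandee and Milinovich \cite{CCM} and of Carneiro and Finder \cite{CF}, (ERH) gives, in fixed degree,
\begin{equation}\label{eq:CF}
|E_K(T)|\le\left(\frac12+o(1)\right)\frac{\log(d_KT^{n_K})}{\log\log(d_KT^{n_K})}\qquad(d_KT\to\infty).
\end{equation}
This extends Littlewood's bound \cite{Li} for $K=\Q$, and it is now the estimate to compare with. Its dependence on the discriminant is still $(\log d_K)^{1-o(1)}$.

We show that for almost all fields $\log d_K$ can be replaced in \eqref{eq:old} by $\log\log d_K$, at all heights $T\ge1$ at once. The coefficient of $\log T$ can be any positive number, and we find the optimal coefficient of $\log\log d_K$ in terms of it. We also show that such a bound cannot hold for all fields.

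The closest earlier work concerns other families. Selberg \cite{Se} estimated the moments of the zero-counting error at a given height for Dirichlet $L$-functions. Following a conjecture of Fyodorov, Hiary and Keating \cite{FHK}, Najnudel \cite{Na} found the leading order of the maxima of $\log|\zeta|$ and $\arg\zeta$ on a typical unit interval of the critical line, using the Riemann hypothesis. The case of $\log|\zeta|$ was treated unconditionally in \cite{ABBRS}. Arguin, Ouimet and Radziwi\l\l\ \cite{AOR} handled longer intervals, and our Corollary \ref{cor:max} is an analogue of their result.

Our tools come from this circle of ideas. For the upper bound we insert Beurling--Selberg functions in the explicit formula, as Goldston and Gonek \cite{GG} did, and take moments of two different orders over two ranges of primes, as Soundararajan \cite{So} did. We let the length of the prime sum decrease with the height, in such a way that the exceptional sets can be summed over all $T$. For the lower bound we use Kistler's multiscale second moment method \cite{Ki}, in the manner of \cite{ABBRS}.

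\section{Results}

Fix $n\ge2$ and a transitive group $G\le S_n$. A \emph{type} is a partition of $n$ or the symbol $*$. Let $\mu(c)$ be the proportion of elements of $G$ with cycle type $c$, and put $\mu(*)=0$.

A \emph{family} assigns to each large $D$ a finite non-empty list $\F(D)$ of fields of degree $n$ with $d_K\le D$, repetitions being allowed. Each entry comes with a set of \emph{bad} primes that contains the ramified ones. Its type $\tau_p$ at $p$ is $*$ if $p$ is bad, and is the list of residue degrees above $p$ otherwise. We write $\Prob$ for proportions in $\F(D)$. A property holds for \emph{almost all} $K$ if its proportion tends to $1$ as $D\to\infty$.

The family is \emph{equidistributed with group $G$} if there are $\eta\in(0,1)$ and probability distributions $\mu_p=\mu+O(1/p)$ on the types such that
\begin{equation}\label{eq:equi}
\Big|\Prob(\tau_p=c_p\text{ for all }p\mid m)-\prod_{p\mid m}\mu_p(c_p)\Big|\le D^{-\eta}
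\end{equation}
for all large $D$, all squarefree $m\le D^\eta$ and all types $c_p$. Let $\kappa$ be the variance of the number of fixed points of a uniformly chosen element of $G$. The following families are equidistributed.

\begin{enumerate}
\item[(a)] All fields of degree $n\le5$ with $d_K\le D$, up to isomorphism, with the $D_4$-fields omitted if $n=4$. Here $G=S_n$ and $\kappa=1$.
\item[(b)] For any $r\ge2$, the fields $\Q[x]/(f)$, where $f$ runs over the monic integer polynomials of degree $r$ with Galois group $S_r$ and coefficients in $[-H,H]$. Here $n=r$, $G=S_n$ and $\kappa=1$.
\item[(c)] The splitting fields of the same polynomials. Here $n=r!$, the group $G$ is $S_r$ acting on itself, and $\kappa=n-1$.
\end{enumerate}

In (a) the bad primes are the ramified ones. The number of fields with prescribed types at the primes dividing $m$ is $cD\prod_{p\mid m}\mu_p(c_p)+O(m^AD^{1-\eta_0})$, where $c,A,\eta_0>0$ depend only on $n$ and $\mu_p=\mu+O(1/p)$. See \cite[Theorem 1.3]{TT} for $n=3$ and \cite{EPW} for $n=2,4,5$. This gives \eqref{eq:equi} for small $\eta$.

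In (b) and (c) the bad primes are the divisors of $\disc f$, and we take $H=\lfloor D^{1/(2rn)}\rfloor$, so that $d_K\le|\disc f|^n\le D$. The type $\tau_p$ depends only on $f\bmod p$, and it has distribution $\mu+O(1/p)$ when $f\bmod p$ is uniform. A proportion $O(H^{-1/2}\log H)$ of all $f$ have group other than $S_r$ \cite{Ga}. Hence the left side of \eqref{eq:equi} is $O(m/H+H^{-1/2}\log H)$, which suffices.

From now on an equidistributed family is fixed, and constants may depend on it.

\begin{theorem}\label{thm:main}
Let $C_1>0$ and put
\[
C_2^*(C_1)=\begin{cases}C_1+\dfrac{\kappa}{\pi^2C_1}&\text{if }C_1\le\sqrt\kappa/\pi,\\[2mm] 2\sqrt\kappa/\pi&\text{otherwise.}\end{cases}
\]
If $C_2>C_2^*(C_1)$, then almost all $K$ satisfy
\begin{equation}\label{eq:main}
\left|N_K(T)-\frac T\pi\log\left(d_K\left(\frac T{2\pi e}\right)^{n_K}\right)\right|\le C_1\log T+C_2\log\log d_K\quad\text{for all }T\ge1.
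\end{equation}
If $C_2<C_2^*(C_1)$, then \eqref{eq:main} fails for almost all $K$.
\end{theorem}

For the families (a) and (b) the constants do not depend on the degree. Table \ref{tab:new} gives some values.

\begin{table}[h!]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$C_1$&0.319&0.194&0.1&0.05&0.01\\
\hline
$C_2$&0.637&0.717&1.114&2.077&10.143\\
\hline
\end{tabular}
\caption{Admissible pairs in \eqref{eq:main} for $\kappa=1$. No $C_2$ can be lowered by $0.001$.}\label{tab:new}
\end{table}

Theorem \ref{thm:main} follows from two more precise statements, in which a parameter $W\ge1$ measures how rare the exceptional fields are. In both of them
\[
Z=WT\log D,
\]
and $C$ is a constant depending only on the family.

\begin{theorem}\label{thm:upper}
Let $D$ be large and $W\ge1$. Outside a proportion at most $C/(W\log\log D)$ of $\F(D)$, we have
\[
|E_K(T)|\le\frac2\pi\sqrt{\kappa\log\log D\,\log Z}+C\frac{\log Z}{\log\log Z}\quad\text{for all }T\ge1.
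\]
\end{theorem}

\begin{theorem}\label{thm:lower}
Fix $\eps>0$ and a sign. Uniformly for $T\ge2$ and $W\ge1$ with $\log Z\le(\log\log D)^{3/2}$, a proportion at least $(1-o(1))/W$ of $\F(D)$ satisfies
\[
\sup_{1\le t\le T}\pm E_K(t)\ge\left(\frac2\pi-\eps\right)\sqrt{\kappa\log\log D\,\log Z}-C\frac{\log Z}{\log\log Z}.
\]
\end{theorem}

In (a)--(c), the choice $W=D^2$ in Theorem \ref{thm:upper} leaves no exceptions and returns \eqref{eq:CF} up to its constant. The choice $W=D^\eps$ gives the bound $O(\eps\log D/\log\log D)$ for $T\le D^\eps$, with a power saving in the number of exceptions. At the other end, $W=1$ gives an asymptotic formula.

\begin{corollary}\label{cor:max}
Let $T=T(D)\ge2$ satisfy $\log T=o\left(\log\log D\,(\log\log\log D)^2\right)$. For almost all $K$ and both signs,
\[
\sup_{1\le t\le T}\pm E_K(t)=\left(\frac2\pi+o(1)\right)\sqrt{\kappa\log\log d_K\,\log(T\log d_K)}.
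\]
\end{corollary}

One would like \eqref{eq:main} to hold for every field. This is false, whatever the constants.

\begin{proposition}\label{prop:exceptions}
For $\eps>0$ and large $D$, there are $K\in\F(D)$ and $T\in[1,3\log D]$ with $E_K(T)\ge(\log D)^{1/2-\eps}$.
\end{proposition}

\begin{remark}
Unlike \eqref{eq:old}, our results are asymptotic and concern a fixed degree. They do not improve \eqref{eq:CF} for the worst field in a family, and they leave the case $C_2=C_2^*(C_1)$ open. Beyond the range of Corollary \ref{cor:max}, the second term of Theorem \ref{thm:upper} is no longer negligible. It has the size of Littlewood's bound for the Riemann zeta function, and I have not been able to remove it.
\end{remark}

\section{Proof of Theorem 2}

We assume that $D$ is large and write
\[
L=\log D,\qquad \ell=\log L,\qquad \lambda(x)=\frac{\log(x+16)}{\log\log(x+16)}.
\]
The first step is to bound $E_K(T)$ by a sum over primes. Put
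\[
\varrho_K(t)=\frac{\log d_K}{2\pi}+\frac1\pi\re\frac{\gamma_K'}{\gamma_K}\left(\frac12+it\right),\qquad
\chi_t(x)=\frac{\sgn(t+x)+\sgn(t-x)}2.
\]
Let $\nu_K$ be the counting measure of the ordinates $\omega$ minus the measure $\varrho_K(x)\,dx$, and let $F_K(t)=\int\chi_t\,d\nu_K$, an odd function of $t$. Stirling's formula gives $\varrho_K(t)\ll\log(d_K(|t|+2))$, and $F_K(T)=E_K(T)+O(1)$ for $T\ge1$. For all real $t$ we have
\begin{equation}\label{eq:crude}
F_K(t)\ll\log(d_K(|t|+2)),\qquad F_\Q(t)\ll\lambda(|t|).
\end{equation}
The first bound follows from \eqref{eq:old} and the monotonicity of $N_K$, and the second is Littlewood's \cite{Li}.

Let $g$ be real, even, continuous and compactly supported, and suppose that $\Phi(x)=\int g(u)e^{ixu}du$ is $O_g((1+|x|)^{-2})$ on the real line. By (ERH), the explicit formula \cite[Theorem 5.12]{IK} reads
\[
\int\Phi\,d\nu_K=2\Phi(i/2)-2\sum_{m}\frac{\Lambda_K(m)}{\sqrt m}g(\log m).
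\]
(It passes from smooth $g$ to these $g$ by mollification and dominated convergence.) Subtracting the formula for $\Q$ removes the pole, and leaves
\begin{equation}\label{eq:explicit}
\int\Phi\,d\nu_K-\int\Phi\,d\nu_\Q=P_K(g):=-2\sum_m\frac{\Lambda_K(m)-\Lambda(m)}{\sqrt m}g(\log m).
\end{equation}
We call $g$ a \emph{$(T,\Delta)$-weight} if it vanishes for $|u|\ge\Delta$ and
\begin{equation}\label{eq:weight}
\pi ug(u)=\sin(Tu)+O(u/\Delta)\qquad(u>0),
\end{equation}
with an absolute implied constant. In particular $ug(u)\ll1$.

\begin{lemma}\label{lem:majorant}
For $T,\Delta\ge1$ there are $(T,\Delta)$-weights $g_+$ and $g_-$ such that every field of degree $n$ satisfies
\[
|E_K(T)|\le\max_\pm|P_K(g_\pm)|+O\left(\frac{\log(d_KT)}\Delta+\lambda(T)\right).
\]
In particular $E_K(T)\ll\lambda(d_KT)$.
\end{lemma}

\begin{proof}
For $v=|u|/\Delta<1$ let
\[
g_\pm(u)=\frac{\sin(Tu)}{\pi u}\big(\pi v(1-v)\cot(\pi v)+v\big)\pm\frac{\cos(Tu)}\Delta(1-v),
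\]
and let $g_\pm(u)=0$ otherwise. These are $(T,\Delta)$-weights. Their transforms $\Phi_\pm$ are the Beurling--Selberg functions of $[-T,T]$. By \cite[Lemma 5 and Theorem 6]{Va},
\[
0\le\pm(\Phi_\pm(x)-\chi_T(x))\ll\Theta(x):=(1+\Delta|x-T|)^{-2}+(1+\Delta|x+T|)^{-2}.
\]
Since the counting measure of the ordinates is positive, \eqref{eq:explicit} gives
\[
\pm F_K(T)\le\pm P_K(g_\pm)+|F_\Q(T)|+O\left(\int\Theta(x)|\varrho_K(x)|\,dx+\int\Theta\,d|\nu_\Q|\right).
\]
The first integral is $O(\log(d_KT)/\Delta)$. By \eqref{eq:crude}, an interval of length $1/\Delta$ containing $t$ has $|\nu_\Q|$-measure $O(\log(|t|+2)/\Delta+\lambda(|t|))$. Summing over such intervals, we find that the second integral is $O(\log(T+2)/\Delta+\lambda(T))$. This proves the first claim. For the second, take $\Delta=\log\log(d_KT+16)$ and use the trivial bound $P_K(g_\pm)\ll e^{\Delta/2}$.
\end{proof}

Next we compare the family with a random model. Let $\E$ denote the average over $\F(D)$, and let $\E^*$ denote the expectation when the $\tau_p$ are independent with laws $\mu_p$. Let $R$ be the number of types. Suppose that $Y=\sum_{p\le X}f_p$, where $f_p$ is a function of $\tau_p$ and $|f_p|\le b$. Then
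\begin{equation}\label{eq:moments}
|\E Y^j-\E^*Y^j|\le(RbX)^jD^{-\eta}\qquad\text{if }X^j\le D^\eta.
\end{equation}
Indeed, $Y^j$ is a sum of at most $X^j$ products. Each is bounded by $b^j$ and depends on at most $j$ primes, and \eqref{eq:equi} applies to each of the at most $R^j$ patterns of types at these primes. Put $\eta_1=\eta/(2+2\log R/\log2)$.

\begin{lemma}\label{lem:tail}
Let $X\ge2$, and let $k\ge1$ be an integer with $X^k\le D^{\eta_1}$. Let $B,\sigma>0$. For $p\le X$ let $f_p$ be a real function of $\tau_p$ with $|f_p|\le B/\sqrt p$, and suppose that $\sum_p\E^*f_p^2\le\sigma^2$. Then for $A\ge1$,
\[
\Prob\bigg(\Big|\sum_{p\le X}(f_p-\E^*f_p)\Big|>A(\sqrt2\sigma+8B)\sqrt k\bigg)\le3e^{-k}A^{-2k}.
\]
\end{lemma}

\begin{proof}
The primes $p\le k$ contribute at most $4B\sqrt k$. Let $Y$ be the sum of the other terms $Y_p=f_p-\E^*f_p$, which are bounded by $b=2B/\sqrt k$. Put $V=\sigma\sqrt{2k}+2kb$ and $s=2k/V$, so that $1-sb=s\sigma/\sqrt{2k}$. The exponential series gives $\E^*e^{\pm sY_p}\le1+s^2\E^*Y_p^2/(2-2sb)$, and hence
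\[
\E^*e^{\pm sY}\le\exp\left(\frac{s^2\sigma^2}{2(1-sb)}\right)=\exp\left(\frac{s\sigma\sqrt{2k}}2\right)\le e^k.
\]
As $y^{2k}\le(V/e)^{2k}e^{s|y|}$ for real $y$, we obtain $\E^*Y^{2k}\le2e^{-k}V^{2k}$. Our choice of $\eta_1$ ensures that $(RX)^{2k}\le D^\eta$. By \eqref{eq:moments}, replacing $\E^*$ by $\E$ therefore costs at most $b^{2k}\le e^{-k}V^{2k}$. Markov's inequality now gives $\Prob(|Y|>AV)\le3e^{-k}A^{-2k}$, which proves the lemma.
\end{proof}

We need two estimates for sums over primes. By (ERH) we have $\pi(x)=\operatorname{li}(x)+O(x^{2/3})$, so partial summation gives
\begin{equation}\label{eq:primes1}
\sum_{x<p\le y}p^{-1-it}\ll\frac1{|t|\log x}+\frac{1+|t|}{x^{1/3}}\qquad(t\ne0,\ 2\le x\le y).
\end{equation}
Estimating the primes up to $(1+|t|)^3$ trivially, we deduce that, uniformly in $y$,
\begin{equation}\label{eq:primes2}
\sum_{p\le y}p^{-1-it}\ll\log\log(|t|+16)\qquad(|t|\ge1).
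\end{equation}
Define $x_p=y_p=0$ if $p$ is bad, and otherwise
\[
x_p=\frac{\Lambda_K(p)}{\log p}-1,\qquad y_p=\frac{\Lambda_K(p^2)}{\log p}-1.
\]
In the latter case $x_p+1$ and $y_p+1$ count the fixed points of a permutation of cycle type $\tau_p$ and of its square. An element of a transitive group has one fixed point on average. Hence, for some constant $\bar y$,
\begin{equation}\label{eq:local}
\E^*x_p=O(1/p),\qquad\E^*x_p^2=\kappa+O(1/p),\qquad\E^*y_p=\bar y+O(1/p).
\end{equation}
The next lemma disposes of the prime powers and the bad primes.

\begin{lemma}\label{lem:linear}
Let $z\ge\ell$, $k_0=\lceil4z/\log z\rceil$, $1\le T\le e^z$ and $1\le\Delta\le\eta_1L/k_0$. Let $g$ be a $(T,\Delta)$-weight, and put $a_p=-2g(\log p)\log p/\sqrt p$. Outside a proportion $6e^{-2z}$ of $\F(D)$,
\[
P_K(g)=\sum_{p\le e^\Delta}a_px_p+O(z^{3/4}).
\]
\end{lemma}

\begin{proof}
With $b_p=-2g(2\log p)\log p/p$ we have
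\[
P_K(g)=\sum_{p\le e^\Delta}a_px_p+\sum_{p\le e^\Delta}b_py_p+O\bigg(1+\sum_{p\le e^\Delta}\frac{\mathbf 1_{\tau_p=*}}{\sqrt p}\bigg).
\]
By \eqref{eq:weight}, $\pi pb_p=-\sin(2T\log p)+O(\log p/\Delta)$. Since $\sum_{p\le e^\Delta}\log p/p\ll\Delta$, the estimates \eqref{eq:primes2} and \eqref{eq:local} show that the second sum has mean $O(\log z)$ in the model. The third sum has mean $O(1)$. Lemma \ref{lem:tail} applies to both with $B,\sigma\ll1$. We take $k=k_0$ and $A=z^{1/4}$, so that $A\sqrt{k_0}\le z^{3/4}$ and $A^{-2k_0}\le e^{-2z}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $U=2^j$ with $j\ge0$, and put $z=\log(WUL)\ge\ell$. We claim that outside a proportion $O(W^{-1}z^{-2})$ of $\F(D)$,
\begin{equation}\label{eq:dyadic}
|E_K(T)|\le\frac2\pi\sqrt{\kappa\ell z}+O\left(\frac z{\log z}\right)
\end{equation}
for all $T\in[U,2U]$. The theorem follows, because $z\le\log Z$ on this interval and $\sum_{j\ge0}(\ell+j\log2)^{-2}\ll1/\ell$.

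If $z>\eta_1L/2$, then $\log(d_KT)\ll z$, and \eqref{eq:dyadic} holds for every $K$ by the last claim of Lemma \ref{lem:majorant}. Suppose that $z\le\eta_1L/2$. The function $N_K$ is non-decreasing, and the main term has derivative $O(L)$ on $[U,3U]$. It is therefore enough to prove \eqref{eq:dyadic} at the points $T=U+i/L$ with $0\le i\le\lceil UL\rceil$. There are at most $3UL=3e^z/W$ of them, so at each point we may discard a proportion $O(e^{-z}z^{-2})$.

Fix such a point $T$, and choose
\[
k_0=\left\lceil\frac{4z}{\log z}\right\rceil,\qquad k_1=\lceil z+2\log z\rceil,\qquad\Delta=\frac{\eta_1L}{k_0},\qquad X=\exp\left(\frac{\eta_1L}{k_1}\right).
\]
Then $k_0\le k_1\le2z$ and $e\le X\le e^\Delta$. The error term in Lemma \ref{lem:majorant} is $O(z/\log z)$. By Lemma \ref{lem:linear}, it remains to bound $\sum_{p\le e^\Delta}a_px_p$ for each of the weights $g_\pm$. Any part of this sum has mean $O(1)$ in the model, by \eqref{eq:local}. From \eqref{eq:weight} we get
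\[
a_p^2=\frac2{\pi^2p}\left(1-\cos(2T\log p)+O\left(\frac{\log p}\Delta\right)\right).
\]

For the primes $p\le X$, Mertens' theorem, \eqref{eq:primes2} and \eqref{eq:local} allow us to take $\sigma^2=2\kappa\ell/\pi^2+O(\log z)$. Lemma \ref{lem:tail} with $k=k_1$ and $A=1$ shows that, outside a proportion $3e^{-z}z^{-2}$,
\[
\Big|\sum_{p\le X}a_px_p\Big|\le\sigma\sqrt{2k_1}+O(\sqrt z)\le\frac2\pi\sqrt{\kappa\ell z}+O\left(\sqrt{z\log z}\right).
\]
For the primes $X<p\le e^\Delta$ we may take $\sigma^2\ll1+\log(k_1/k_0)\ll\log\log z$. Lemma \ref{lem:tail} with $k=k_0$ and $A=z^{1/4}$ shows that these primes contribute $O(z^{3/4})$ outside a proportion $3e^{-2z}$. This proves \eqref{eq:dyadic}.
\end{proof}

\section{Proof of Theorem 3}

Fix an even Schwartz function $\phi\ge0$ of integral $1$ such that $h(u)=\int\phi(y)e^{iyu}dy$ is positive on $(-1,1)$ and zero elsewhere. For instance, $h$ can be a multiple of the convolution square of an even bump function on $(-\frac12,\frac12)$. Then $0\le h\le1$, and
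\[
g_{t,\Delta}(u)=\frac{\sin(tu)}{\pi u}h\left(\frac u\Delta\right)
\]
is a $(t,\Delta)$-weight. Its coefficients in Lemma \ref{lem:linear} are
\[
a_p(t)=-\frac{2\sin(t\log p)}{\pi\sqrt p}\,h\left(\frac{\log p}\Delta\right).
\]
Large values of the corresponding prime sum force large values of $E_K$.

\begin{lemma}\label{lem:smooth}
Let $\Delta\ge1$, $r\Delta\ge\sqrt L$ and $1+r\le t\le D$. Then for every $K\in\F(D)$,
\[
\sup_{|t'-t|\le r}\pm E_K(t')\ge\pm P_K(g_{t,\Delta})-O(\lambda(t)).
\]
\end{lemma}

\begin{proof}
The transform of $g_{t,\Delta}$ is $\Phi(x)=\int\chi_{t+y/\Delta}(x)\phi(y)\,dy$. So \eqref{eq:explicit} gives
\[
P_K(g_{t,\Delta})=\int(F_K-F_\Q)(t+y/\Delta)\,\phi(y)\,dy.
\]
By \eqref{eq:crude}, the term $F_\Q$ contributes $O(\lambda(t))$, and $F_K(t+y/\Delta)\ll L+\log(2+|y|)$. The range $|y|>r\Delta$ has $\phi$-mass $O(1/L)$ and contributes $O(1)$ to the integral of $F_K$. In the remaining range we have $F_K=E_K+O(1)$ and $E_K\ll L$, and the lemma follows.
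\end{proof}

Now let $T$ and $W$ be as in Theorem \ref{thm:lower}. Write $T=2L^\theta$, $W=L^w$ and $z=\log Z$, so that $\theta,w\ge0$ and $\ell\le z\le\ell^{3/2}$. Fix an integer $J\ge4$, on which implied constants may now depend, and put
\[
\delta=\frac1J,\qquad\Delta=L^{1-\delta},\qquad a=1+\theta+w-\delta,\qquad v=\frac2\pi\sqrt{\kappa a}\,\delta\ell.
\]
Note that $(1-2\delta)z\le a\ell\le z$, and so $a\le\sqrt\ell$. Let $\mathcal T$ be the set of multiples of $1/L$ in $[5T/8,7T/8]$. For $1\le j\le J-2$ let $I_j$ be the set of primes with $L^{j\delta}<\log p\le L^{(j+1)\delta}$. With the sign chosen in the theorem, and for $t,t'\in\mathcal T$, define
\[
P_j(t)=\pm\sum_{p\in I_j}a_p(t)x_p,\qquad c_j(t,t')=\kappa\sum_{p\in I_j}a_p(t)a_p(t').
\]
Write the product of sines in $c_j$ as a difference of cosines, and apply Mertens' theorem and \eqref{eq:primes1}. Since $h^2$ has bounded variation, $h(u)^2=1+O(u)$ and $\log T\le\ell^{3/2}$, this gives
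\begin{equation}\label{eq:cov}
c_j(t,t)=\frac{2\kappa}{\pi^2}\delta\ell+O(1),\qquad c_j(t,t')\ll\frac1{|t-t'|L^{j\delta}}\quad(t\ne t').
\end{equation}

We look for a point at which every $P_j(t)$ is close to $v$. For this purpose put
\[
\psi(x)=e^{-(x-v)^2/2},\qquad\Psi(t)=\prod_{j=1}^{J-2}\psi(P_j(t)),\qquad S=\sum_{t\in\mathcal T}\Psi(t).
\]
Let $(\widetilde P_j(t))_{t\in\mathcal T}$ be a centred Gaussian vector with covariance $c_j$. Let $q_j(t)$ and $q_j(t,t')$ be the expectations of $\psi(\widetilde P_j(t))$ and of $\psi(\widetilde P_j(t))\psi(\widetilde P_j(t'))$.

\begin{lemma}\label{lem:gauss}
For $t,t'\in\mathcal T$,
\[
\E\Psi(t)=\prod_jq_j(t)+O(e^{-\ell^2/4}),\qquad\E\Psi(t)\Psi(t')=\prod_jq_j(t,t')+O(e^{-\ell^2/4}).
\]
\end{lemma}

\begin{proof}
Insert $\psi(x)=(2\pi)^{-1/2}\int e^{i\xi(x-v)-\xi^2/2}d\xi$ for each factor. The range where some variable of integration exceeds $\ell$ in absolute value contributes $O(e^{-\ell^2/4})$. So it suffices to consider
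\[
Y=\sum_j\big(\xi_jP_j(t)+\xi_j'P_j(t')\big)=\sum_pe_px_p,\qquad|\xi_j|,|\xi_j'|\le\ell,
\]
and to show that $\E e^{iY}$ differs by $O(e^{-\ell^2})$ from its Gaussian value $\exp(-\frac\kappa2\sum e_p^2)$.

Only primes with $L^\delta<\log p\le\Delta$ occur, and $|e_p|\le2\ell/\sqrt p$. In particular $\sum e_p^2\ll\ell^3$. For complex $|s|\le2$, Taylor's formula and \eqref{eq:local} give
\begin{equation}\label{eq:laplace}
\E^*e^{sY}=\prod_p\exp\left(\frac\kappa2s^2e_p^2+O(\ell^3p^{-3/2})\right)=\exp\Big(\frac\kappa2s^2\sum_pe_p^2+O(e^{-\ell^2})\Big).
\end{equation}
The case $s=i$ is the required estimate for $\E^*e^{iY}$.

To pass from $\E^*$ to $\E$, let $k=\lceil\ell^4\rceil$. The Taylor polynomial of $e^{iY}$ of degree $2k-1$ has error at most $Y^{2k}/(2k)!$, and by \eqref{eq:laplace}
\[
\frac{\E^*Y^{2k}}{(2k)!}\le4^{-k}\E^*\cosh(2Y)\ll e^{-\ell^2}.
\]
As $k\Delta=o(L)$, the estimate \eqref{eq:moments} gives $|\E Y^m-\E^*Y^m|\le D^{-\eta/2}$ for all $m\le2k$. Hence $\E e^{iY}-\E^*e^{iY}\ll e^{-\ell^2}$.
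\end{proof}

\begin{lemma}\label{lem:second}
We have $\E S\ge L^{-a}\,\#\mathcal T$ and $\E S^2\le(1+o(1))W(\E S)^2$.
\end{lemma}

\begin{proof}
Put $\alpha=1+c_j(t,t)$, $\alpha'=1+c_j(t',t')$ and $c=c_j(t,t')$. Evaluating the Gaussian integrals, we find
\[
q_j(t)=\frac{e^{-v^2/(2\alpha)}}{\sqrt\alpha},\qquad
q_j(t,t')=\frac1{\sqrt{\alpha\alpha'-c^2}}\exp\left(-\frac{v^2(\alpha+\alpha'-2c)}{2(\alpha\alpha'-c^2)}\right).
\]
By \eqref{eq:cov} we have $v^2/(2\alpha)=a\delta\ell+O(a)$, so that $q_j(t)=L^{-a\delta+o(1)}$. Thus $\prod_jq_j(t)=L^{-a+2a\delta+o(1)}$. Since $a\ell\le\ell^{3/2}$, the errors in Lemma \ref{lem:gauss} are negligible even against the square of this quantity. This proves the first claim.

For the second claim we use the two bounds
\begin{align}
q_j(t,t')&\le e^{O(a|c|)}q_j(t)q_j(t')\qquad\text{if }c=O(1),\label{eq:decoupled}\\
q_j(t,t')&\le q_j(t)=L^{a\delta+o(1)}q_j(t)q_j(t').\label{eq:coupled}
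\end{align}
The first follows from the formulae above and $v^2\ll a\alpha\alpha'$, and the second from $\psi\le1$. For $x\ge1/L$, a proportion $O(xL^{-\theta})$ of the pairs $(t,t')$ have $|t-t'|<x$. We divide the pairs in $\E S^2=\sum_{t,t'}\E\Psi(t)\Psi(t')$ into three classes, and use \eqref{eq:cov} in each.

If $|t-t'|\ge L^{-\delta/2}$, then $c_j(t,t')\ll L^{-\delta/2}$ for every $j$. By \eqref{eq:decoupled}, these pairs contribute at most $(1+o(1))(\E S)^2$.

If $L^{-\delta}\le|t-t'|<L^{-\delta/2}$, then every $c_j(t,t')$ is bounded. As $e^{O(a)}=L^{o(1)}$, these pairs contribute at most $L^{-\delta/2+o(1)}(\E S)^2$.

For each remaining pair, let $i\in\{1,\dots,J-2\}$ be maximal with $|t-t'|<L^{-i\delta}$. We use \eqref{eq:coupled} for $j\le i$ and \eqref{eq:decoupled} for $j>i$. The pairs with a given $i$ contribute at most $(\E S)^2$ times
\[
L^{-\theta-i\delta+ai\delta+o(1)}=L^{-\theta+(\theta+w)i\delta-i\delta^2+o(1)}\le WL^{-\delta^2+o(1)}.
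\]
Adding the three classes completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By the Paley--Zygmund inequality and Lemma \ref{lem:second},
\[
\Prob\left(S\ge\frac{\E S}L\right)\ge\left(1-\frac1L\right)^2\frac{(\E S)^2}{\E S^2}\ge\frac{1-o(1)}W.
\]
On this event some $t\in\mathcal T$ has $\Psi(t)\ge L^{-a-1}\ge e^{-2z}$, that is, $\sum_j(P_j(t)-v)^2\le4z$. By the Cauchy--Schwarz inequality,
\[
\sum_jP_j(t)\ge(J-2)v-2\sqrt{Jz}\ge\frac2\pi(1-2\delta)^{3/2}\sqrt{\kappa\ell z}-2\sqrt{Jz}.
\]

It remains to control the rest of $P_K(g_{t,\Delta})$ at all points of $\mathcal T$. For the primes with $\log p\le L^\delta$ we apply Lemma \ref{lem:tail} with $\sigma^2=4\kappa\delta\ell/\pi^2+O(1)$, $k=\lceil2z\rceil$ and $A=1$. Together with Lemma \ref{lem:linear}, this shows that for each $t\in\mathcal T$,
\[
\Big|\pm P_K(g_{t,\Delta})-\sum_jP_j(t)\Big|\le2\sqrt{\kappa\delta\ell z}+O(z^{3/4})
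\]
outside a proportion $9e^{-2z}$. Since $\#\mathcal T\le TL=e^z/W$, the total proportion discarded is $o(1/W)$. Moreover $z^{3/4}=o(\sqrt{\ell z})$.

Choose $J$ large in terms of $\eps$. Then a proportion at least $(1-o(1))/W$ of the fields have $\pm P_K(g_{t,\Delta})\ge(2/\pi-\eps)\sqrt{\kappa\ell z}$ for some $t\in\mathcal T$. We conclude by Lemma \ref{lem:smooth} with $r=\frac14$, since $[t-\frac14,t+\frac14]\subset[1,T]$ and $\lambda(t)\ll z/\log z$. The constant in this last step does not depend on $J$.
\end{proof}

\section{Proof of Theorem 1}

To state the bounds in terms of $d_K$, we must know that the discriminant is rarely much smaller than $D$. Put $y=\eta L/2$. Then $\prod_{p\le y}p\le4^y\le D^\eta$, so \eqref{eq:equi} applies to all the primes $p\le y$ at once.

\begin{lemma}\label{lem:disc}
Almost all $K$ satisfy $\ell-2\log\ell\le\log\log d_K\le\ell$.
\end{lemma}

\begin{proof}
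Fix a field $K_0$ of degree $n$. If $K\cong K_0$, then $\tau_p$ is either $*$ or the list of residue degrees of $K_0$ at $p$. Since $G$ contains at least two cycle types, the $\mu_p$-measure of these possibilities is at most $1-1/(2|G|)$ for all large $p$. By \eqref{eq:equi},
\[
\Prob(K\cong K_0)\ll\left(1-\frac1{2|G|}\right)^{\pi(y)}+2^{\pi(y)}D^{-\eta}\ll e^{-cL/\ell}
\]
for some $c>0$, uniformly in $K_0$. There are $O(x^{(n+2)/4})$ fields of degree $n$ with absolute discriminant at most $x$ \cite{Sc}. Taking $x=\exp(L/\ell^2)$ gives the lower bound. The upper bound holds by the definition of a family.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:max}]
For $z=\log(TL)$ we have $\ell\le z=o(\ell\log^2\ell)$, and hence $z/\log z=o(\sqrt{\ell z})$. Now combine Theorems \ref{thm:upper} and \ref{thm:lower} for $W=1$ with Lemma \ref{lem:disc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
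Differentiation shows that
\begin{equation}\label{eq:legendre}
C_2^*(C_1)=\max_{\theta\ge0}\left(\frac2\pi\sqrt{\kappa(1+\theta)}-C_1\theta\right).
\end{equation}
Suppose that $C_2>C_2^*(C_1)$. By continuity there is $\eps\in(0,C_1)$ with $C_2^*(C_1-\eps)+\eps<C_2$. Apply Theorem \ref{thm:upper} with $W=1$, and write $T=L^\theta$. For almost all $K$ and all $\theta\ge0$,
\[
|E_K(T)|\le\left(\frac2\pi\sqrt{\kappa(1+\theta)}+\eps(1+\theta)\right)\ell\le C_1\log T+\big(C_2^*(C_1-\eps)+\eps\big)\ell.
\]
With Lemma \ref{lem:disc} this gives \eqref{eq:main}.

Suppose instead that $C_2<C_2^*(C_1)$, and let $\theta$ attain the maximum in \eqref{eq:legendre}. By Corollary \ref{cor:max} and Lemma \ref{lem:disc}, for almost all $K$ the supremum of $E_K$ on $[1,2L^\theta]$ is $(C_1\theta+C_2^*(C_1)+o(1))\ell$. On this interval the right side of \eqref{eq:main} is at most $(C_1\theta+C_2+o(1))\ell$, so \eqref{eq:main} fails.
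\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exceptions}]
We may assume $\eps<\frac12$. Take $\Delta=\log y$ and $u_p=h(\log p/\Delta)/\sqrt p$. The mean of $\sin^2(t\log p)$ over $[L,2L]$ is $\frac12+O(1/L)$, and $h$ has a positive lower bound on $[0,1-\eps]$. So there is $t\in[L,2L]$ with
\[
\sum_{p\le y}u_p\sin^2(t\log p)\ge\frac13\sum_{p\le y}u_p\gg_\eps\frac{L^{(1-\eps)/2}}\ell.
\]

Let $p_0$ be a large constant. For $p_0<p\le y$ prescribe the type of the identity if $\sin(t\log p)<0$. Otherwise prescribe the type of an element of $G$ without fixed points, which exists because $G$ is transitive. Each prescribed type has $\mu_p$-measure at least $1/(2|G|)$, and $(2|G|)^{-\pi(y)}>D^{-\eta}$. By \eqref{eq:equi}, some $K\in\F(D)$ has all these types.

For this field $a_p(t)x_p\ge\frac2\pi u_p\sin^2(t\log p)$ when $p_0<p\le y$. The smaller primes and the prime powers contribute $O(\ell)$ to $P_K(g_{t,\Delta})$. Therefore $P_K(g_{t,\Delta})\gg_\eps L^{(1-\eps)/2}/\ell$, and Lemma \ref{lem:smooth} with $r=L/2$ finishes the proof.
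\end{proof}

\section{Methods}

No step of the proofs is computer-assisted. The entries of Table \ref{tab:new} are the values of $C_2^*$ for $\kappa=1$, rounded upwards, and can be checked from $1/\pi=0.3183098\ldots$ and $1/\pi^2=0.1013211\ldots$.

\end{document}
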